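\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\newcommand{\HH}{\mathrm{HH}_{\oplus}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Keller admissible triples and a change of differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liao and Seol that the two differential
graded algebras in a Keller admissible triple have direct-sum Hochschild
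cohomologies which are isomorphic as Gerstenhaber algebras. The kernel of each
comparison map is identified, by one locally unipotent operator, with a complex
for which the hypotheses supply a contraction. As an application, we write down
the isomorphism on the level of cochains.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a dg (differential graded) bimodule over two dg algebras $A$ and $B$.
Keller \cite{Keller} attached to $X$ a Hochschild complex which projects onto
those of $A$ and $B$. He showed that both projections are quasi-isomorphisms
when the actions identify $A$ with $\RHom_{B^{\op}}(X,X)$ and $B^{\op}$ with
$\RHom_A(X,X)$; see also \cite[Section~4]{Shoikhet}. His complexes are
totalized by direct products. The direct-sum totalization
\[
C^n(A)=\bigoplus_{p+r=n}\Hom^r(A^{\otimes p},A)
\]
has a different cohomology $\HH^\bullet(A)$, which is not invariant under
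quasi-isomorphisms; see \cite{PP}. Liao and Seol \cite{LS} found conditions on
$(A,X,B)$, recalled in Definition~\ref{def:triple}, under which Keller's
conclusion holds for the direct-sum complex $C(X)$. We give a simpler proof of
their theorem.

\begin{trivlist}
\item {\bf Theorem A} (Liao--Seol). {\it If $(A,X,B)$ is a Keller admissible
triple, then the projections $\pi_A\colon C(X)\to C(A)$ and
$\pi_B\colon C(X)\to C(B)$ induce isomorphisms of Gerstenhaber algebras
\[
\HH^\bullet(A)\xleftarrow{\ \cong\ }\HH^\bullet(X)
\xrightarrow{\ \cong\ }\HH^\bullet(B).
\]}
\end{trivlist}

The proof in \cite[Section~3]{LS} describes $\ker\pi_B$ as the cone of a
composite of two maps, and shows by separate methods that each map is a
quasi-isomorphism. The first requires a series of operators with values in the
product-total complex, whose homotopy equation is checked by induction. The
second requires an augmented double complex and the Acyclic Assembly Lemma
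\cite[Lemma~2.7.3]{Weibel}. We know of no other proof. The recent uses of
Keller's construction in \cite{HW,Pan} concern the usual or the singular
Hochschild complex, and the Morita invariance theorem of \cite{GHLR} concerns a
cohomology which differs in general from $\HH^\bullet$.

We replace both methods by one identity. If $D$ and $d$ are any two
differentials on a graded space and $H$ is any operator, then
\[
D\,(DH+Hd)=DHd=(DH+Hd)\,d.
\]
Take for $D$ the differential of $\ker\pi_B$. The two conditions in the
definition of admissibility supply contractions, for a simpler differential $d$,
of two complementary summands of $\ker\pi_B$. If $H$ is their direct sum, then
$DH+Hd$ is the identity plus a locally nilpotent operator. Thus $D$ is conjugate
to $d$, and the kernel is acyclic.

The conjugation principle (Lemma~\ref{lem:change}) is not new. It is the
contractible case of the homological perturbation lemma \cite{Brown,Gugenheim},
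see \cite[Section~3]{Crainic}, in the gauge-equivalence form of Chuang--Lazarev
\cite{CL}; see also \cite{BL}, and \cite[Theorem~2.1]{CLZ} for a related way of
removing a contractible summand. In this case, the displayed identity is the
whole proof. The reduction to the kernels follows \cite{Keller,LS}, and the maps
$g\mapsto\widehat g$ below are, up to sign, the maps $\Phi$ and $\Psi$ of
\cite{LS}. Our contribution is the choice of one pair $(d,H)$ on the entire
kernel.

As an application, we obtain in Section~\ref{sec:formula} a cochain map
$C(B)\to C(A)$ which induces the isomorphism of Theorem~A. The deduction of the
Duflo--Kontsevich theorem in \cite[Sections~4 and~5]{LS} takes Theorem~A as an
input, and we do not revisit it.

\subsection*{Notations and conventions}

We work with $\mathbb Z$-graded vector spaces over an arbitrary field. We write
$\Hom=\bigoplus_r\Hom^r$, where $\Hom^r$ consists of the linear maps of degree
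$r$, and $\phi_*f=\phi\circ f$. Tensor products of maps obey the Koszul sign
rule. The symbols $\ba$ and $\bb$ stand for homogeneous elements of
$A^{\otimes p}$ and $B^{\otimes q}$.

A \emph{contraction} of a complex $(V,d)$ is a linear operator $H$ of degree
$-1$ with $dH+Hd=\id$. A complex of vector spaces has a contraction if and only
if it is acyclic. An operator is \emph{locally nilpotent} if every vector is
killed by one of its powers.

The shifts $V[\pm1]$ carry the differential $-d$. The cone of a morphism
$\phi\colon M\to M'$ of dg $A$-$A$-bimodules is the dg bimodule
$\Cone(\phi)=M[1]\oplus M'$ with
\[
d(m,m')=(-dm,\ \phi m+dm'),\qquad
a(m,m')a'=\big((-1)^{|a|}ama',\ am'a'\big).
\]

\section{Hochschild complexes of dg algebras and bimodules}

This section fixes the complexes and operations which appear in Theorem~A. The
signs agree with \cite{LS}.

\subsection{Cochains of a dg algebra}

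Let $M$ be a dg $A$-$A$-bimodule. The \textbf{Hochschild complex}
$C(A,M)=\bigoplus_{p\ge0}\Hom(A^{\otimes p},M)$ has
$f\in\Hom^r(A^{\otimes p},M)$ in degree $p+r$. Its differential is
$D_A=\delta+\partial$, where
\begin{align*}
\delta f(a_0,\dots,a_p)&=(-1)^{p+r-1+r|a_0|}a_0f(a_1,\dots,a_p)
 +\sum_{i=0}^{p-1}(-1)^{p+r+i}f(\dots,a_ia_{i+1},\dots)\\
&\qquad+(-1)^rf(a_0,\dots,a_{p-1})a_p,\\
\partial f&=d_M\circ f-(-1)^rf\circ d_{A^{\otimes p}}.
\end{align*}
If $h$ is a contraction of $M$, then
\begin{equation}\label{eq:hstar}
\partial h_*+h_*\partial=\id,
\end{equation}
because the two terms involving $d_{A^{\otimes p}}$ cancel. A cochain with
values in the cone of $\phi\colon M\to M'$ is a pair
$(f,g)\in C(A,M)[1]\oplus C(A,M')$, and the formulas above give
\begin{equation}\label{eq:cone}
D_A(f,g)=(-D_Af,\ \phi_*f+D_Ag).
\end{equation}
Hence $C(A,\Cone(\phi))$ is acyclic if and only if $\phi_*$ is a
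quasi-isomorphism.

Put $C(A)=C(A,A)$, and let $\mu$ be the multiplication of $A$. For
$f\in\Hom^r(A^{\otimes p},A)$ and $g\in\Hom^{r'}(A^{\otimes p'},A)$, set
$f\circ_ig=f\circ(\id^{\otimes i-1}\otimes g\otimes\id^{\otimes p-i})$ and
\begin{gather*}
f\cup g=(-1)^{p(p'+r')}(\mu\circ_1f)\circ_{p+1}g,\qquad
f\bullet g=\sum_{i=1}^p(-1)^{(p-1)r'+(i-1)(p'-1)}f\circ_ig,\\
\llbracket f,g\rrbracket=f\bullet g-(-1)^{(p+r-1)(p'+r'-1)}g\bullet f.
\end{gather*}
Then $D_A=\llbracket\mu+d_A,-\rrbracket$. The operations $\cup$ and
$\llbracket-,-\rrbracket$ induce the usual Gerstenhaber algebra structure
\cite{Gerstenhaber,Getzler} on the cohomology $\HH^\bullet(A)$ of $C(A)$.

\subsection{Cochains of a dg bimodule}

Let $X$ be a dg $A$-$B$-bimodule, and let
$T=\left(\begin{smallmatrix}A&X\\0&B\end{smallmatrix}\right)$ be the associated
triangular dg algebra. Put
\[
C(A,X,B)=\bigoplus_{p,q\ge0}\Hom(A^{\otimes p}\otimes X\otimes B^{\otimes q},X),
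\qquad C(X)=C(A)\oplus C(A,X,B)\oplus C(B).
\]
Extension by zero makes $C(X)$ a graded subspace of $C(T)$. Write $D=D_T$, and
let $\pi_A$ and $\pi_B$ be the projections of $C(X)$ onto its outer summands.

\begin{proposition}\label{prop:operations}
The subspace $C(X)$ is stable under $D$, $\cup$ and $\llbracket-,-\rrbracket$,
and both projections preserve these operations.
\end{proposition}

\begin{proof}
Call the words $A^p$, $A^pXB^q$ and $B^q$ words of type $A$, $X$ and $B$,
respectively. Replacing a letter by a word of that letter's type does not change
the type of a word. Hence, if $f$ lies in one of the three summands of $C(X)$
and $g\in C(X)$, then $f\circ_ig$ lies in the same summand. If $f\in C(A)$, then
$f\circ_ig=f\circ_i\pi_Ag$, and likewise for $B$. So $C(X)$ is stable under all
$\circ_i$, and the projections preserve them. The multiplication and the
differential of $T$ lie in $C(X)$ and project to those of $A$ and $B$. The three
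operations are built from these two cochains and the $\circ_i$.
\end{proof}

The cohomology of $(C(X),D)$ is denoted by $\HH^\bullet(X)$. On the three
summands, $D$ equals
\[
D_A+\delta_{AX},\qquad \delta_L+\delta_R+\partial,\qquad D_B+\delta_{XB},
\]
respectively, where, for a map $f$ of degree $r$,
\begin{align*}
\delta_{AX}f(\ba;x)&=(-1)^rf(\ba)\,x,\\
\delta_{XB}f(x;\bb)&=(-1)^{q+r-1+r|x|}\,x\,f(\bb),\\
\delta_Lf(a_0,\dots,a_p;x;\bb)&=(-1)^{p+q+r}
 \Big((-1)^{r|a_0|}a_0f(a_1,\dots,a_p;x;\bb)\\
&\hspace{-4em}-\sum_{i=0}^{p-1}(-1)^if(\dots,a_ia_{i+1},\dots;x;\bb)
 -(-1)^pf(a_0,\dots,a_{p-1};a_px;\bb)\Big),\\
\delta_Rf(\ba;x;b_0,\dots,b_q)&=(-1)^{q+r}\Big(-f(\ba;xb_0;b_1,\dots,b_q)\\
&\hspace{-4em}+\sum_{j=0}^{q-1}(-1)^jf(\ba;x;\dots,b_jb_{j+1},\dots)
 +(-1)^qf(\ba;x;b_0,\dots,b_{q-1})b_q\Big).
\end{align*}

\section{Keller admissible triples}

\subsection{The admissibility conditions}

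We recall the definitions of \cite[Sections~3.1 and~3.2]{LS}.

\begin{definition}\label{def:nilpotent}
A dg $A$-$A$-bimodule $M$ is \textbf{pointwisely nilpotent} if it has a
contraction $h$ such that $\delta h_*$ is locally nilpotent on $C(A,M)$. A
quasi-isomorphism $\phi$ of dg $A$-$A$-bimodules is \textbf{weakly
cone-nilpotent} if either
\begin{itemize}
\item[(i)] $\Cone(\phi)$ is pointwisely nilpotent, or
\item[(ii)] $\phi$ has a left or a right inverse $\tau$, as a morphism of dg
bimodules, such that $\Cone(\tau)$ is pointwisely nilpotent.
\end{itemize}
\end{definition}

In \cite{LS}, the condition on $h$ is that, for each $f$, one has
$h_*(\delta h_*)^kf=0$ for all large $k$. Applying $\delta$ or $h_*$ shows that
the two formulations are equivalent.

Give $E_A=\Hom_{B^{\op}}(X,X)$ and $E_B=\Hom_A(X,X)$ the differential $[d_X,-]$.
Then $E_A$ is a dg $A$-$A$-bimodule with $(aua')(x)=a\,u(a'x)$, and $E_B$ is a
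dg $B$-$B$-bimodule with
\[
(bu)(x)=(-1)^{|b|(|u|+|x|)}u(xb),\qquad (ub)(x)=(-1)^{|b||x|}u(x)b.
\]
The actions on $X$ define morphisms of dg bimodules
\[
\rho_A\colon A\to E_A,\quad\rho_A(a)(x)=ax,\qquad\qquad
\rho_B\colon B\to E_B,\quad\rho_B(b)(x)=(-1)^{|b||x|}xb.
\]

\begin{definition}\label{def:triple}
The triple $(A,X,B)$ is \textbf{Keller admissible} if $\rho_A$ and $\rho_B$ are
weakly cone-nilpotent quasi-isomorphisms and the following sequences are exact:
\begin{gather}
0\to E_A\to\Hom(X,X)\xrightarrow{\delta_R}\Hom(X\otimes B,X)
 \xrightarrow{\delta_R}\Hom(X\otimes B^{\otimes2},X)\to\cdots,\label{eq:right}\\
0\to E_B\to\Hom(X,X)\xrightarrow{\delta_L}\Hom(A\otimes X,X)
 \xrightarrow{\delta_L}\Hom(A^{\otimes2}\otimes X,X)\to\cdots.\label{eq:left}
\end{gather}
\end{definition}

The projections are surjective and, by Proposition~\ref{prop:operations},
preserve all the operations. Theorem~A is therefore equivalent to the next
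statement.

\begin{theorem}\label{thm:main}
If $(A,X,B)$ is Keller admissible, then $\ker\pi_B$ and $\ker\pi_A$ are acyclic.
\end{theorem}

\subsection{A change of differential}

\begin{lemma}\label{lem:change}
Let $D$ and $d$ be differentials on a graded vector space $V$, and let $H$ be a
contraction of $(V,d)$. If $N=(D-d)H$ is locally nilpotent, then
$\id+N\colon(V,d)\to(V,D)$ is an isomorphism of complexes. In particular,
$(V,D)$ is acyclic.
\end{lemma}

\begin{proof}
Since $\id+N=DH+Hd$, we have $D(\id+N)=DHd=(\id+N)d$. The inverse of $\id+N$ is
$\sum_{k\ge0}(-N)^k$, a finite sum on each vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Choose a graded complement $W_0$ of $E_A$ in $\Hom(X,X)$, and put
$W_q=\Hom(X\otimes B^{\otimes q},X)$ for $q\ge1$. Regard $f\in C(A,X,B)$ as the
function $\ba\mapsto f(\ba;-;-)$. As a vector space, $\ker\pi_B$ is then
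$P\oplus Q$, where
\[
P=C(A)\oplus\bigoplus_p\Hom(A^{\otimes p},E_A),\qquad
Q=\bigoplus_{q\ge0}Q_q,\qquad Q_q=\bigoplus_p\Hom(A^{\otimes p},W_q).
\]
We define $d$ and $H$ on $P$ and on $Q$, and apply Lemma~\ref{lem:change} to
their direct sum.

\medskip\noindent\emph{The summand $P$.}
For $g\in\Hom^r(A^{\otimes p},E_A)$, put
$\widehat g(\ba;x)=(-1)^{r+1}g(\ba)(x)$. Term by term, the formulas of
Section~1 read
\begin{equation}\label{eq:hat}
\delta_R\widehat g=0,\qquad
\delta_L\widehat g=-\widehat{\delta g},\qquad
\partial\widehat g=-\widehat{\partial g},\qquad
\delta_{AX}f=-\widehat{\rho_{A*}f}.
\end{equation}
So $P$ is a subcomplex and, by \eqref{eq:cone}, the map
$(f,g)\mapsto f+\widehat g$ identifies $C(A,\Cone(\rho_A))[-1]$ with $P$. Under
this identification, $D=-\delta-\partial$.

If $\rho_A$ satisfies Definition~\ref{def:nilpotent}(i), with contraction $h$,
take
\[
d=-\partial,\qquad H=-h_*\qquad\text{on }P.
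\]
Then $dH+Hd=\id$ by \eqref{eq:hstar}, and $N|_P=\delta h_*$ is locally nilpotent
by hypothesis.

If $\rho_A$ satisfies (ii), then $C(A,\Cone(\tau))$ is acyclic, by
Lemma~\ref{lem:change} for the pair $(\partial,h_*)$. So $\tau_*$ is a
quasi-isomorphism, and hence so is its one-sided inverse $\rho_{A*}$. Thus $P$
is acyclic. In this case take $d=D$ on $P$ and let $H$ be any contraction, so
that $N|_P=0$.

\medskip\noindent\emph{The summand $Q$.}
For a map $u\in W_q$ of degree $|u|$, put $\beta u=(-1)^{|u|}\delta_Ru$. By
\eqref{eq:right}, the sequence
\[
0\to W_0\xrightarrow{\beta}W_1\xrightarrow{\beta}W_2\to\cdots
\]
is exact. Choose degree-preserving maps $s\colon W_q\to W_{q-1}$, where
$W_{-1}=0$, with $\beta s+s\beta=\id$. On $\Hom^r(A^{\otimes p},W_q)$, take
\[
d=\delta_R=(-1)^r\beta_*,\qquad H=(-1)^rs_*.
\]
Both operators preserve $r$, so $d^2=0$ and $dH+Hd=\id$ on $Q$.

\medskip\noindent\emph{Nilpotency.}
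On $Q$, the operator $H$ lowers the number of arguments from $B$ by one, while
$D-d=\delta_L+\partial$ preserves it. Hence
\[
N(Q_0)=0,\qquad N(Q_q)\subset P\oplus Q_{q-1}\quad(q\ge1),\qquad N(P)\subset P.
\]
A cochain has only finitely many components, so some power of $N$ sends it into
$P$, where $N$ is locally nilpotent. By Lemma~\ref{lem:change}, $\ker\pi_B$ is
acyclic.

\medskip\noindent\emph{The other projection.}
For $\ker\pi_A$, exchange $A$ with $B$ and $\delta_L$ with $\delta_R$, and use
\eqref{eq:left}. Only the signs change, as follows. Regard $f\in C(A,X,B)$ as
the function sending $\bb$ to
$(\ba;x)\mapsto(-1)^{|\bb|(|\ba|+|x|)}f(\ba;x;\bb)$, and put
\[
\widehat g(x;\bb)=(-1)^{q+r+|x||\bb|}g(\bb)(x)
\qquad\text{for }g\in\Hom^r(B^{\otimes q},E_B).
\]
Then \eqref{eq:hat} becomes $\delta_L\widehat g=0$,
$\delta_R\widehat g=-\widehat{\delta g}$,
$\partial\widehat g=-\widehat{\partial g}$ and
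$\delta_{XB}f=-\widehat{\rho_{B*}f}$. With $\beta u=(-1)^{|u|}\delta_Lu$, the
operators on $Q$ are $d=\delta_L=(-1)^{q+r}\beta_*$ and $H=(-1)^{q+r}s_*$, and
$N$ now lowers the number of arguments from $A$. \qed

\section{Application to the isomorphism on cochains}\label{sec:formula}

Let $H$ and $N$ be the operators on $\ker\pi_B$ constructed in
Section~\ref{sec:proof}.

\begin{corollary}\label{cor:formula}
The isomorphism $\HH^\bullet(B)\to\HH^\bullet(A)$ of Theorem~A is induced by the
cochain map
\[
\sum_{k\ge0}(-1)^{k+1}\,\pi_A\,HN^k\,\delta_{XB}\colon C(B)\to C(A).
\]
The sum is finite on each cochain.
\end{corollary}

\begin{proof}
Put $G=H(\id+N)^{-1}$. By Lemma~\ref{lem:change}, we have
$(\id+N)^{-1}D=d(\id+N)^{-1}$, so
\[
DG+GD=(DH+Hd)(\id+N)^{-1}=\id\qquad\text{on }\ker\pi_B.
\]
For $f\in C(B)$, put $\sigma f=f-G\delta_{XB}f$. The equation $D^2f=0$ gives
$D\delta_{XB}f=-\delta_{XB}D_Bf$, and therefore
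\[
D\sigma f=D_Bf+(\id-DG)\delta_{XB}f=D_Bf+GD\delta_{XB}f=\sigma D_Bf.
\]
Thus $\sigma$ is a cochain map with $\pi_B\sigma=\id$, and the map in the
statement is $\pi_A\sigma$.
\end{proof}

\begin{remark}
When $\rho_A$ satisfies Definition~\ref{def:nilpotent}(i), the only choices in
this formula are $W_0$, $h$ and $s$. This is the case for the triple associated
with a finite-dimensional Lie algebra \cite[Section~4.1]{LS}. For that triple,
$\sigma$ represents the inverse of the map induced by $\pi_B$, which in
\cite[Section~5.4]{LS} is handled indirectly through a pullback complex.
\end{remark}

\end{document}
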